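\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Coprime indices and complements]{Generation from subgroups of coprime index by counting complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sater recently settled Kourovka Problem~21.87 by showing that a finite group
has $d+1$ generators if it has $d$-generated subgroups whose indices share no
prime factor.  We give a direct proof.  Lift $d+1$ generators of $G/N$ to
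$G$, where $N$ is a minimal normal subgroup.  The main obstruction to
generating $G$ is that the lifts may lie in a complement to $N$, and a single
subgroup of suitable index shows that there are too few such complements.
No crown-based powers, augmentation ideals or presentation ranks are needed,
and the only deep results quoted concern almost simple groups.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite, and $d(X)$ is the smallest number of elements that
generate $X$.  In Problem~21.87 of the Kourovka Notebook \cite{Kourovka},
Lucchini asked whether the following statement holds.  It was known for
soluble groups by work of Kov\'acs and Sim \cite[Theorem~2]{KovacsSim}, and
with $d+2$ in place of $d+1$ by work of Lucchini \cite{Lucchini2000}.  Sater
\cite{Sater} proved it in general.  Our purpose is to give a simpler proof.

\begin{theorem}[Sater]\label{thm:main}
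Let $d\geq0$ be an integer and let $\mathcal H$ be a nonempty family of
subgroups of a finite group $G$.  If $d(H)\leq d$ for all $H\in\mathcal H$,
and the indices $|G:H|$, for $H\in\mathcal H$, have greatest common divisor
$1$, then $d(G)\leq d+1$.
\end{theorem}

Equality occurs for every $d\geq1$: take $C_3^d\rtimes C_2$, with $C_2$
acting by inversion, and the family of its Sylow subgroups.

The proof in \cite{Sater} removes soluble normal subgroups from a minimal
counterexample by means of theorems of Lucchini, Roggenkamp and Gruenberg on
augmentation ideals and presentation rank.  It then invokes the structure
theorem and the multiplicity formula for critical crown-based powers
\cite{DVL1998}, and the Detomi--Lucchini probability bound for arbitrary
monolithic groups \cite{DetomiLucchini}.  We instead take any minimal normal
subgroup $N$ and consider the $|N|^{d+1}$ lifts of a generating $(d+1)$-tuple
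of $G/N$.  A complement to $N$ contains just one lift.  We show that there
are at most $|N|^{d+1}/2$ complements if $N$ is abelian, and at most
$|N|^{d+1}/4$ relevant ones if it is not.  Two deep inputs remain, and both
also underlie \cite{Sater}: Guralnick's generation theorem for simple groups,
and a bound for the probability that two elements generate an almost simple
group.

Several ideas are borrowed.  The use of Guralnick's theorem to control maps
that agree on a Sylow $2$-subgroup is Sater's, and our
Lemma~\ref{lem:epi} adapts \cite[Lemma~3.1]{Sater} and the orbit argument of
that paper.  Comparing lifts with complements goes back to Gasch\"utz
\cite{Gaschutz1959}.  Lemma~\ref{lem:abelian} rests on the usual averaging
argument for restriction in cohomology, and takes the place of Lucchini's
augmentation-ideal bound.  Supplements of a nonabelian minimal normal
subgroup were described through a single simple factor by Gross and Kov\'acs
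\cite{GrossKovacs} and by Aschbacher and Scott \cite{AschbacherScott}, and
that method is applied to generation in
\cite{LucchiniMenegazzo,LucchiniMorini,DetomiLucchini}.  Everything we need
from these arguments is proved below.

\section{Preliminaries}

\subsection{Simple groups}

In this subsection $S$ is a nonabelian simple group.

\begin{proposition}[Guralnick]\label{prop:guralnick}
If $Q\in\Syl_2(S)$, then $S=\gen{Q,\tau}$ for some involution $\tau\in S$.
\end{proposition}

See \cite{Guralnick}, or the introduction of \cite{BurnessGuralnick}.  In
particular $Q\neq1$.  Also $Q$ is not cyclic, since a generator would be an
odd permutation in the regular action of $S$.  It follows that
\begin{equation}\label{eq:class}
 |u^S|\leq |S|/4\qquad(u\in Q),
\end{equation}
because $C_Q(u)$ either equals $Q$ or properly contains $Z(Q)$.

\begin{proposition}[Random pairs]\label{prop:pairs}
If $a,b\in\Aut(S)$, then at least half of the pairs in
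$\Inn(S)a\times\Inn(S)b$ generate a subgroup containing $\Inn(S)$.
\end{proposition}

Here $L=\gen{\Inn(S),a,b}$ is $2$-generated by \cite{DVL1995}.  For such a
group, Menezes, Quick and Roney-Dougal \cite{MQRD} show that a random pair
which generates modulo the socle generates $L$ with probability at least
$53/90$.  (The value $1/2$ is also the almost simple case of
\cite{DetomiLucchini}.)  By Gasch\"utz's lemma \cite{Gaschutz1955}, this
probability is the same over each generating pair of cosets, which gives the
form stated.  In particular $S$ is $2$-generated, so
$|\Aut(S)|\leq|S|^2$.

We also recall Scott's elementary lemma \cite[p.~328]{Scott}.  A subgroup of
$S^n$ that projects onto every factor is a direct product of diagonal
subgroups, one for each block of a partition of the factors.  A diagonal
subgroup of $S^k$ is one of the form
$\{(s,s^{\alpha_2},\ldots,s^{\alpha_k}):s\in S\}$ with $\alpha_i\in\Aut(S)$.

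\subsection{Lifts}\label{sec:lifts}

Let $N$ be a minimal normal subgroup of $G$, and suppose that
$G=\gen{g_1,\ldots,g_m}N$.  A \emph{lift} is a tuple
$(x_1,\ldots,x_m)\in Ng_1\times\cdots\times Ng_m$.  The subgroup $X$
generated by a lift satisfies $XN=G$.

When $N$ is nonabelian we use the following notation.  Write
$N=S_1\times\cdots\times S_n$, where $G$ permutes the simple groups $S_i$
transitively, and put
\[
 S=S_1,\qquad I=S\times C_G(S).
\]
Then $N\leq I\unlhd N_G(S)$, and the projection $\pi:I\to S$ commutes with
conjugation by $N_G(S)$.  Call a subgroup $X\leq G$ \emph{full} if
$\pi(X\cap I)=S$, that is, if every inner automorphism of $S$ is induced by
an element of $N_X(S)$.

The next lemma is a weak form of the Detomi--Lucchini bound.  We deduce it
from Proposition~\ref{prop:pairs}, which is easy because $m\geq3$.

\begin{lemma}[Random lifts]\label{lem:lifts}
If $N$ is nonabelian and $m\geq3$, then at least $7/15$ of the lifts generate
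either $G$ or a full complement to $N$.
\end{lemma}

\begin{proof}
Choose a lift uniformly at random and put $X=\gen{x_1,\ldots,x_m}$.

Let $e_i$ be the length of the $\gen{g_i}$-orbit of $S$ on the simple
factors, and let $\alpha_i\in\Aut(S)$ be induced by $x_i^{e_i}$.  The coset
$\Inn(S)\alpha_i$ does not depend on the lift.  For $s\in S$ we have
\[
 (sx_i)^{e_i}=s\,c\,x_i^{e_i},
 \qquad
 c=\prod_{0<j<e_i}x_i^{j}sx_i^{-j}\in S_2\cdots S_n,
\]
so replacing $x_i$ by $sx_i$ multiplies $\alpha_i$ by the inner automorphism
defined by $s$.  Hence $\alpha_1$ and $\alpha_2$ are uniformly distributed in
their cosets, and they are independent.  By Proposition~\ref{prop:pairs}, $X$
is full with probability at least $1/2$.

Suppose that $X$ is full, and put $D=X\cap N$.  Then
$\pi(D)\unlhd\pi(X\cap I)=S$.  As $X$ normalizes $D$ and is transitive on the
factors, either $D=1$ or $D$ projects onto every factor.  Since
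$1/2-1/30=7/15$, it is enough to show that $D$ is a proper subgroup of $N$
projecting onto every factor with probability at most $1/30$.  This cannot
happen if $n=1$, so let $n\geq2$.

By Scott's lemma such a $D$ is a product of $r<n$ diagonal subgroups.  Its
partition is invariant under $XN=G$, so $r\leq n/2$.  An invariant partition
is determined by the block containing $S$, so there are at most $2^{n-1}$ of
them.  One with $r$ blocks gives $|\Aut(S)|^{n-r}\leq|S|^{2(n-r)}$ candidates
for $D$.  Each candidate has index $|S|^{n-r}$ in $N$, and is
self-normalizing in $N$ because $Z(S)=1$.  It is therefore normalized by all
of $x_1,x_2,x_3$ with probability at most $|S|^{-3(n-r)}$.  As $|S|\geq60$,
the total probability is at most
\[
 2^{n-1}\,60^{-n/2}=\tfrac12\,15^{-n/2}\leq\tfrac1{30}.\qedhere
\]
\end{proof}

\section{Counting complements}

\begin{lemma}[Abelian case]\label{lem:abelian}
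Let $N\neq1$ be an abelian normal subgroup of $G$, and let
$H=\gen{h_1,\ldots,h_d}$ have index in $G$ prime to $|N|$.  Then $N$ has at
most $|N|^{d+1}/2$ complements in $G$.
\end{lemma}

\begin{proof}
Write $N$ additively, and let $Z$ be the group of maps $\delta:G\to N$ with
$\delta(yg)=\delta(y)^g+\delta(g)$ for all $y,g\in G$.  The restriction
$\delta|_H$ is determined by the $\delta(h_i)$, so there are at most $|N|^d$
restrictions.  If $\delta|_H=0$, then $\delta$ is constant on each coset
$Hy$.  Let $v$ be the sum of its values over a right transversal of $H$.
Summing the defining identity over $y$ in this transversal gives
\[
 v=v^g+|G:H|\,\delta(g),
\]
so $v$ determines $\delta$.  Thus $|Z|\leq|N|^{d+1}$.

A complement $X$ is the zero set of the map $\delta_X\in Z$ given by
$\delta_X(xw)=w$ for $x\in X$ and $w\in N$.  All the $\delta_X$ restrict to
the identity map on $N$.  They therefore lie in one nontrivial coset of the
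subgroup $\{\delta\in Z:\delta|_N=0\}$, and there are at most $|Z|/2$ of
them.
\end{proof}

\begin{lemma}[Epimorphisms]\label{lem:epi}
Let $Y$ be a group, $P\in\Syl_2(Y)$, and $S$ a nonabelian simple group.  At
most $|S|/4$ epimorphisms $Y\to S$ have any given restriction to $P$.
\end{lemma}

\begin{proof}
Fix one such epimorphism $\psi$, with kernel $K$.  By
Proposition~\ref{prop:guralnick} and Sylow's theorem, $S$ is generated by
$\psi(P)$ and a conjugate of $\psi(u)$ for some $u\in P$.  Hence
$Y=\gen{P,t}K$ for some $t\in u^Y$.  Let $\psi'$ be an epimorphism that
agrees with $\psi$ on $P$.  The normal subgroup $\psi'(K)$ of $S$ has Sylow
$2$-subgroup $\psi'(P\cap K)=1$, so it is trivial.  Thus $\psi'$ is
determined by $\psi'(t)$, which lies in $\psi(u)^S$.  Now apply
\eqref{eq:class}.
\end{proof}

\begin{lemma}[Nonabelian case]\label{lem:nonabelian}
Let $N$ be a nonabelian minimal normal subgroup of $G$, and let
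$H=\gen{h_1,\ldots,h_d}$ have odd index in $G$.  Then $N$ has at most
$|N|^{d+1}/4$ full complements in $G$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:lifts}.  Replacing $H$ by a conjugate,
we may assume that it contains a Sylow $2$-subgroup $P$ of $I$.  Fix
$r_1=1,r_2,\ldots,r_n\in G$ with $S^{r_i}=S_i$.

For a full complement $X$, let $f:G\to X$ be the projection with kernel $N$,
so that $f(g)\in Ng$ for all $g$.  Since $N\leq I$, we have $f(I)=X\cap I$.
Hence $\psi(z)=\pi(f(z))$ defines an epimorphism $\psi:I\to S$.  Record the
following data.
\begin{enumerate}
\item The elements $f(h_i)\in Nh_i$.  There are at most $|N|^d$
possibilities.
\item The epimorphism $\psi$.  Since (1) determines $\psi|_P$,
Lemma~\ref{lem:epi} leaves at most $|S|/4$ possibilities.
\item The maps $S\to S_i$, $s\mapsto s^{f(r_i)}$, for $2\leq i\leq n$.  Since
$f(r_i)\in Nr_i$ and $N$ induces inner automorphisms on $S$, there are at
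most $|S|^{n-1}$ possibilities.
\end{enumerate}
The product of these three bounds is $|N|^{d+1}/4$, so it remains to recover
$X$ from the data.

If $u\in N_G(S)$, then $f(u)\in N_G(S)$ and
\[
 \psi(z)^{f(u)}=\psi(z^u)\qquad(z\in I).
\]
As $\psi$ is onto, (2) determines the action of $f(u)$ on $S$.  Every
$g\in G$ has the form $ur_i$ with $u\in N_G(S)$, so with (3) we know
$s^{f(g)}$ for all $s\in S$ and $g\in G$.  Next, $f(g)$ conjugates the
typical element $s^{f(r_i)}$ of $S_i$ to $s^{f(r_ig)}$, so we know how $f(g)$
acts on all of $N$.  Distinct elements of $Ng$ act differently on $N$,
because $Z(N)=1$.  The data therefore determine $f$, and with it $X=f(G)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|G|$, the case $G=1$ being clear.  Let $N$ be a minimal
normal subgroup of $G$.  For $H\in\mathcal H$ we have $d(HN/N)\leq d$, and
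$|G:HN|$ divides $|G:H|$.  Induction applied to $G/N$ therefore gives
$G=\gen{g_1,\ldots,g_{d+1}}N$ for some $g_i\in G$.  There are $|N|^{d+1}$
lifts of this tuple, and each complement to $N$ contains exactly one of them.

Suppose that $N$ is an abelian $p$-group.  If $X$ is generated by a lift,
then $X\cap N\unlhd XN=G$, so $X$ is either $G$ or a complement.  Some member
of $\mathcal H$ has index prime to $p$.  By Lemma~\ref{lem:abelian}, at most
half of the lifts generate a complement, and the others generate $G$.

Suppose that $N$ is nonabelian, and choose $H\in\mathcal H$ of odd index.
The Sylow $2$-subgroups of a simple factor of $N$ are not cyclic, so neither
is $H$.  Thus $d+1\geq3$.  By Lemma~\ref{lem:lifts}, at least $7/15$ of the
lifts generate $G$ or a full complement.  By Lemma~\ref{lem:nonabelian}, at
most $1/4$ of the lifts generate a full complement.  Since $7/15>1/4$, some
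lift generates $G$.
\end{proof}

\begin{remark}
The final comparison has room to spare, and no exact formula is required.
Any constant greater than $1/4+1/30=17/60$ would serve in
Proposition~\ref{prop:pairs}.  For soluble $G$ only Lemma~\ref{lem:abelian}
is used, so the argument includes an elementary proof of the theorem of
Kov\'acs and Sim.
\end{remark}

\section*{Dependencies and disclosure}

The classification of finite simple groups enters through
Propositions~\ref{prop:guralnick} and~\ref{prop:pairs} and nowhere else.
Theorem~\ref{thm:main} is due to Sater, but no statement of \cite{Sater} is
assumed here.  This note was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AschbacherScott}
M.~Aschbacher and L.~Scott, \emph{Maximal subgroups of finite groups},
J. Algebra \textbf{92} (1985), 44--80.

\bibitem{BurnessGuralnick}
T.~C. Burness and R.~M. Guralnick, \emph{On the generation of simple groups
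by Sylow subgroups}, arXiv:2204.04311.

\bibitem{DVL1995}
F.~Dalla Volta and A.~Lucchini, \emph{Generation of almost simple groups},
J. Algebra \textbf{178} (1995), 194--223.

\bibitem{DVL1998}
F.~Dalla Volta and A.~Lucchini, \emph{Finite groups that need more generators
than any proper quotient}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998),
82--91.

\bibitem{DetomiLucchini}
E.~Detomi and A.~Lucchini, \emph{Probabilistic generation of finite groups
with a unique minimal normal subgroup}, J. Lond. Math. Soc. (2) \textbf{87}
(2013), 689--706.

\bibitem{Gaschutz1955}
W.~Gasch\"utz, \emph{Zu einem von B.~H. und H.~Neumann gestellten Problem},
Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{Gaschutz1959}
W.~Gasch\"utz, \emph{Die Eulersche Funktion endlicher aufl\"osbarer Gruppen},
Illinois J. Math. \textbf{3} (1959), 469--476.

\bibitem{GrossKovacs}
F.~Gross and L.~G. Kov\'acs, \emph{On normal subgroups which are direct
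products}, J. Algebra \textbf{90} (1984), 133--168.

\bibitem{Guralnick}
R.~M. Guralnick, \emph{Generation of simple groups}, J. Algebra \textbf{103}
(1986), 381--401.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group
theory. The Kourovka Notebook}, no.~21, arXiv:1401.0300.

\bibitem{KovacsSim}
L.~G. Kov\'acs and H.-S. Sim, \emph{Generating finite soluble groups},
Indag. Math. (N.S.) \textbf{2} (1991), 229--232.

\bibitem{Lucchini2000}
A.~Lucchini, \emph{On groups with $d$-generator subgroups of coprime index},
Comm. Algebra \textbf{28} (2000), 1875--1880.

\bibitem{LucchiniMenegazzo}
A.~Lucchini and F.~Menegazzo, \emph{Generators for finite groups with a
unique minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova \textbf{98}
(1997), 173--191.

\bibitem{LucchiniMorini}
A.~Lucchini and F.~Morini, \emph{On the probability of generating finite
groups with a unique minimal normal subgroup}, Pacific J. Math. \textbf{203}
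(2002), 429--440.

\bibitem{MQRD}
N.~E. Menezes, M.~Quick and C.~M. Roney-Dougal, \emph{The probability of
generating a finite simple group}, Israel J. Math. \textbf{198} (2013),
371--392.

\bibitem{Sater}
R.~Sater, \emph{Generation of finite groups from subgroups of coprime index},
arXiv:2608.12432 (2026).

\bibitem{Scott}
L.~L. Scott, \emph{Representations in characteristic $p$}, The Santa Cruz
Conference on Finite Groups, Proc. Sympos. Pure Math., vol.~37, Amer. Math.
Soc., 1980, pp.~319--331.

\end{thebibliography}

\end{document}
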